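\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}

\title[Harnack inequalities for rough potentials]{Global Harnack inequalities for Schr\"odinger operators with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
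\keywords{Harnack inequality, Li--Yau estimate, Schr\"odinger operator, Agmon action, Dini condition, Besov space}

\begin{document}

\begin{abstract}
Andrews, Hauer and Slegers proved a global Harnack inequality, with the exact Agmon action in the exponent, for positive solutions of $\partial_tu=\Delta u-Vu$ on a complete manifold with nonnegative Ricci curvature. Like the earlier results of Li--Yau and Lee, their theorem needs an upper bound on $\Delta V$. We show that an arbitrary bounded continuous function may be added to such a potential. The price is an explicit error in the exponent, of order at most $(t-s)(1+\log\frac{t}{t-s})$. If the added function is Dini continuous, or more generally of Besov class $B^0_{\infty,1}$, then the inequality keeps its original form. No exhaustion by convex domains is required, and the solution may grow arbitrarily. On $\R^d$, we compute the best possible error for every bounded continuous potential, up to a multiple of its supremum norm. This gives a necessary and sufficient condition for the Harnack inequality in that class, and shows that the Dini condition and the logarithm are both optimal when $d\geq2$.
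\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a complete, connected, $d$-dimensional Riemannian manifold without boundary and with $\Ric\geq0$. Positive solutions of
\begin{equation}\label{eq:main}
\partial_tu=\Delta u-Vu\qquad\text{in }M\times(0,\infty)
\end{equation}
are closely tied to the \emph{Agmon action}
\[
\omega(x,y;t,s):=\inf_\gamma E[\gamma],\qquad E[\gamma]:=\int_s^t\Big(\frac14|\dot\gamma|^2+V(\gamma(\tau),\tau)\Big)\dd\tau,
\]
where the infimum runs over piecewise $C^1$ curves with $\gamma(s)=y$ and $\gamma(t)=x$. Li and Yau \cite{LiYau} discovered that, under an upper bound on $\Delta V$ and a growth condition on $\nabla V$, every positive solution satisfies
\begin{equation}\label{eq:harnack}
u(x,t)\geq u(y,s)\,\frac{\beta(s)}{\beta(t)}\,e^{-\omega(x,y;t,s)}\qquad\text{for all }x,y\in M,\ 0<s<t,
\end{equation}
with $\beta(t)=t^{d/2}e^{ct}$. In what follows, $\beta$ always denotes a positive differentiable function on $(0,\infty)$. For potentials with bounded gradient that are bounded from below and satisfy $\Delta V\leq2dC^2$, Lee \cite{Lee} showed that one may take $\beta=\beta_C$, where
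\[
\beta_C(t):=\Big(\frac{\sinh(2Ct)}{2C}\Big)^{d/2},\qquad b_C(t):=\frac{\beta_C'(t)}{\beta_C(t)}=dC\coth(2Ct).
\]
For $C=0$, these are read as $t^{d/2}$ and $d/(2t)$. The harmonic oscillator shows that $\beta_C$ cannot be improved.

Andrews, Hauer and Slegers \cite[Theorem 1.1]{AHS} obtained \eqref{eq:harnack} from a multi-point maximum principle, with no condition on the size of $\nabla V$. They assume that $V\in C^2(M)$ is bounded from below, that $M$ is exhausted by so-called $V$-convex domains, and that an integral inequality involving $\Delta V$ and $\beta$ holds along the minimisers of $E$. Their method has since been applied to nonlinear equations \cite{AHS2,JeffresLi}.

Each of these results on \eqref{eq:main} differentiates the potential twice. In particular, the integral inequality in \cite{AHS} forces $\sup\Delta V<\infty$ (see Remark \ref{rem:AHS}). Yet no derivative of $V$ appears in \eqref{eq:harnack}, and one may ask how rough $V$ can be. If an extra constant factor is allowed in \eqref{eq:harnack}, then bounded perturbations of $V$ are harmless on bounded time intervals, by the Feynman--Kac formula. The difficulty lies in the exact form, which becomes an identity as $t\to s$ with $x=y$, and therefore contains the Li--Yau estimate $\Delta\log u\geq-\beta'/\beta$.

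We mention two related lines of work in $\R^d$. One-sided Hessian bounds for $\log u$ under weak semiconvexity assumptions, which allow Lipschitz perturbations, were proved by reflection coupling in \cite{Conforti,CCE}. Comparability of the Schr\"odinger heat kernel with the Gaussian was studied through integrals of $V$ along Brownian bridges in \cite{BDS}. We are not aware of an earlier version of \eqref{eq:harnack} for H\"older or Dini continuous potentials.

In this article, we find the precise modulus of continuity that \eqref{eq:harnack} requires, and the correction that is needed beyond it. The idea is to replace the rough potential by a smoothed one on successive dyadic time intervals, in the manner of Lindeberg's replacement method. This writes $u$ as a sum of nonnegative solutions of the smoothed equation, started at different times. A piece that starts late obeys only a weak Harnack inequality, but we show that it carries little weight.

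\bigskip

A \emph{solution} is a continuous distributional solution. Such a function is locally of class $W^{2,1}_p$ for all $p<\infty$, and its spatial gradient is continuous. We write $P_\sigma=e^{\sigma\Delta}$ for the heat semigroup, which always acts in the space variable, and $\|\cdot\|$ for the supremum norm over all variables. The letters $c$ and $c_d$ denote positive constants depending only on $d$.

\begin{definition}\label{def:admissible}
A potential $V$ is \emph{admissible} if $V=V_0+V_1$, where $V_0$ and $V_1$ are continuous on $M\times[0,\infty)$, and
\begin{enumerate}
\item $V_0$ is bounded from below and, for some $C\geq0$, satisfies $\Delta V_0(\cdot,t)\leq2dC^2$ in the sense of distributions for every $t$;
\item $V_1$ is bounded.
\end{enumerate}
Given such a decomposition and $0<h<t$, we set
\[
m(\sigma):=\|\Delta P_\sigma V_1\|,\quad \theta(h):=\sup_{\sigma\leq h}\|V_1-P_\sigma V_1\|,\quad \Lambda(h,t):=\theta(h)+\int_h^tm(\sigma)\dd\sigma.
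\]
\end{definition}

These quantities are finite. In fact, \eqref{eq:heat-bounds} below gives
\begin{equation}\label{eq:log}
\Lambda(h,t)\leq\|V_1\|\Big(2+d\log\frac th\Big).
\end{equation}
The following is the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $M$ be complete with $\Ric\geq0$, and let $V$ be admissible. Then every positive solution $u$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:main-ineq}
u(x,t)\geq u(y,s)\,\frac{\beta_C(s)}{\beta_C(t)}\,\exp\big(-\omega(x,y;t,s)-c_d\,(t-s)\,\Lambda(t-s,t)\big)
\end{equation}
for all $x,y\in M$ and $0<s<t$.
\end{theorem}

The special case $V_1=0$ contains \cite[Theorem 1.1]{AHS}. Our interest is in the term $V_1$, whose Laplacian need not even be a measure.

By a \emph{modulus} we mean a nondecreasing function $\varpi:(0,\infty)\to(0,\infty)$ such that $\varpi(r)/r$ is nonincreasing. It is a \emph{Dini modulus} if $\int_0^1\varpi(r)\frac{\dd r}r<\infty$. A function $f$ has modulus $\varpi$ if $|f(x)-f(y)|\leq\varpi(\dist(x,y))$ for $x\neq y$.

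\begin{corollary}\label{cor:besov}
In the setting of Theorem \ref{thm:main}, suppose that
\begin{equation}\label{eq:besov}
\B(t):=\int_0^t\|\Delta P_\sigma V_1\|\dd\sigma<\infty\qquad\text{for }t>0.
\end{equation}
Then every positive solution of \eqref{eq:main} satisfies \eqref{eq:harnack} with
\[
\beta(t)=\beta_C(t)\exp\Big(c_d\int_0^t\B(\tau)\dd\tau\Big).
\]
This applies whenever the functions $V_1(\cdot,t)$ have a common Dini modulus $\varpi$, in which case $\B(t)\leq4d\int_0^{\sqrt t}\varpi(r)\frac{\dd r}{r}$.
\end{corollary}

On $\R^d$, condition \eqref{eq:besov} is the heat semigroup description of the Besov space $B^0_{\infty,1}$ (see \cite{Triebel}). On a closed manifold, Corollary \ref{cor:besov} lowers the regularity required of the potential from $C^2$ to Dini continuity.

To see that these results are optimal, we turn to $M=\R^d$. There the best possible error term can be computed. For a bounded continuous potential $V$, let $\K(s,t)$ be the least number such that
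\[
u(x,t)\geq u(y,s)\Big(\frac st\Big)^{d/2}\exp\big(-\omega(x,y;t,s)-(t-s)\K(s,t)\big)
\]
holds for all $x,y\in\R^d$ and all positive solutions $u$ of \eqref{eq:main}.

\begin{theorem}\label{thm:euclid}
Let $V$ be bounded and continuous on $\R^d\times[0,\infty)$. If $0<s<t<2s$ and $t\|V\|\leq1$, then
\[
\bigg|\,\K(s,t)-\sup_{y,\xi\in\R^d}\int_{t-s}^s(\Delta P_\sigma V)(y+\sigma\xi,s-\sigma)\dd\sigma\bigg|\leq c_d\|V\|.
\]
\end{theorem}

As in \cite{AHS}, the decisive quantity is an integral of $\Delta V$ along a curve. The difference is that $\Delta V$ is first smoothed at the parabolic scale.

\begin{corollary}\label{cor:optimal}
Let $M=\R^d$. In \textup{(1)} and \textup{(2)}, let $W$ be bounded and continuous on $\R^d$.
\begin{enumerate}
\item For $V=W$, there is a $\beta$ such that all positive solutions satisfy \eqref{eq:harnack} if and only if
\begin{equation}\label{eq:lines}
\sup_{y,\xi\in\R^d,\ 0<h<1}\ \int_h^1(\Delta P_\sigma W)(y+\sigma\xi)\dd\sigma<\infty.
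\end{equation}
If $d=1$, then \eqref{eq:lines} always holds.
\item There is a single $\beta$ that serves for all the potentials $V(x,t)=\pm W(x-a(t))$, where $a$ is an arbitrary smooth curve, if and only if $\int_0^1\|\Delta P_\sigma W\|\dd\sigma<\infty$.
\item Let $d\geq2$ and let $\varpi\leq1$ be a modulus. There is a smooth, time-independent potential $V$ with $|V|\leq1$ and modulus $\varpi$ such that
\[
\K(s,t)\geq\frac1{c_d}\int_{t-s}^s\varpi(\sqrt\sigma)\frac{\dd\sigma}\sigma-c_d\qquad\text{for }0<s<t<2s,\ t\leq1.
\]
If $\varpi$ is not a Dini modulus, then \eqref{eq:harnack} fails for this potential for every $\beta$.
\end{enumerate}
\end{corollary}

Part (2) says that \eqref{eq:besov} is the weakest sufficient condition on $V_1$ that is unaffected by a change of sign and by time-dependent translations. Part (3) with $\varpi\equiv1$ shows that the logarithm in \eqref{eq:log} cannot be removed from \eqref{eq:main-ineq}. Some restriction on $V_0$ is needed too, since \eqref{eq:harnack} fails for every potential of superquadratic growth (Example \ref{ex:superquadratic}).

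\begin{remark}
We do not determine the best value of $c_d$, and we do not treat manifolds with boundary. Also, Theorem \ref{thm:euclid} shows that, for bounded potentials on $\R^d$, the norm in \eqref{eq:besov} may be replaced by the one-sided quantity $\sup\Delta P_\sigma V_1$. We do not know whether this remains true on every manifold with $\Ric\geq0$.
\end{remark}

Section \ref{sec:euclid} is devoted to the Euclidean results. Theorem \ref{thm:main} and Corollary \ref{cor:besov} are proved in Section \ref{sec:manifold}, which is independent of Section \ref{sec:euclid}. Gradient drifts are added in Section \ref{sec:drift}, and the corresponding Li--Yau estimate is derived in Section \ref{sec:diff}.

\section{The Euclidean case}\label{sec:euclid}

We first fix notation that is used on general manifolds as well. The heat kernel is denoted by $p_\sigma$. For a continuous potential $V$ that is bounded from below, let $q^V(x,t;y,s)>0$ be the minimal fundamental solution of \eqref{eq:main}, and let $S^V(t,s)$ be the integral operator with this kernel. We use freely the Chapman--Kolmogorov and Duhamel identities, and the consequence
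\begin{equation}\label{eq:FK}
|\log q^V(x,t;y,s)-\log q^W(x,t;y,s)|\leq(t-s)\sup_{M\times[s,t]}|V-W|
\end{equation}
of the Feynman--Kac formula. By minimality, a nonnegative solution satisfies $u(t)\geq S^V(t,s)u(s)$. Proposition \ref{prop:rep} shows that equality holds for admissible $V$.

\subsection{Proof of Theorem \ref{thm:euclid}}

Put $N=\|V\|$ and $h=t-s$. All implied constants depend only on $d$. Fix $z\in\R^d$ and write $q^V(x,r;z,0)=p_r(x-z)g(x,r)$. By \eqref{eq:FK}, $e^{-1}\leq g\leq e$ for $r\leq t$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel-g}
g(x,r)=1-\int_0^r\big(P_{\sigma_r(\tau)}(Vg)\big)\Big(z+\frac\tau r(x-z),\tau\Big)\dd\tau,\qquad\sigma_r(\tau):=\frac{\tau(r-\tau)}r.
\end{equation}
Differentiating in $x$ gives
\begin{equation}\label{eq:grad-g}
|\nabla g(\cdot,r)|\leq cN\int_0^r\frac\tau r\,\sigma_r(\tau)^{-1/2}\dd\tau\leq cN\sqrt r.
\end{equation}

\emph{Step 1: the increment of $g$ along a ray.} Fix $y$, and let $\gamma(\tau)=z+\frac\tau s(y-z)$ and $G(\tau)=g(\gamma(\tau),\tau)$. For $0<r<r'\leq t$, \eqref{eq:duhamel-g} gives
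\begin{equation}\label{eq:increment}
G(r')-G(r)=-\int_0^r\big((P_{\sigma_{r'}}-P_{\sigma_r})(Vg)\big)(\gamma(\tau),\tau)\dd\tau+O(N(r'-r)).
\end{equation}
Here
\begin{equation}\label{eq:sigma}
\sigma_{r'}-\sigma_r=\frac{\tau^2(r'-r)}{rr'}\leq\frac{r'-r}{r-\tau}\,\sigma_r,
\end{equation}
so that $\|p_{\sigma_{r'}}-p_{\sigma_r}\|_{L^1}\leq c\min\{1,\frac{r'-r}{r-\tau}\}\leq c\big(\frac{r'-r}{r-\tau}\big)^{1/2}$. Hence
\begin{equation}\label{eq:holder-G}
|G(r')-G(r)|\leq cN\sqrt{r'(r'-r)}.
\end{equation}

Now take $r=s$ and $r'=t$ in \eqref{eq:increment}, and replace $g$ by the constant $G(s)$ under the integral. By \eqref{eq:grad-g} and \eqref{eq:holder-G},
\[
|g(\gamma(\tau)+\zeta,\tau)-G(s)|\leq cN\sqrt t\,\big(|\zeta|+\sqrt{s-\tau}\big).
\]
By \eqref{eq:sigma} and $\sigma_s\leq s-\tau$,
\[
\int|p_{\sigma_t}-p_{\sigma_s}|(\zeta)\,\big(|\zeta|+\sqrt{s-\tau}\big)\dd\zeta\leq c\,\frac{\sigma_t-\sigma_s}{\sigma_s}\big(\sqrt{\sigma_s}+\sqrt{s-\tau}\big)\leq\frac{ch}{\sqrt{s-\tau}}.
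\]
The replacement therefore costs at most $cN^2th\leq cNh$. Since $(G(t)/G(s)-1)^2\leq cN^2th$ by \eqref{eq:holder-G}, we may pass to logarithms and find
\begin{equation}\label{eq:logG}
\log\frac{G(s)}{G(t)}=I+O(Nh),\qquad I:=\int_0^s\big((P_{\sigma_t}-P_{\sigma_s})V\big)(\gamma(\tau),\tau)\dd\tau.
\end{equation}

\emph{Step 2: evaluation of $I$.} Let $\varrho=s-\tau$ and $\xi=(z-y)/s$, so that $\gamma(\tau)=y+\varrho\xi$. We claim that
\begin{equation}\label{eq:I}
I=h\int_h^s(\Delta P_\varrho V)(y+\varrho\xi,s-\varrho)\dd\varrho+O(Nh).
\end{equation}
The integrand of $I$ is at most $cN\min\{1,h/\varrho\}$ in absolute value, and $\|\Delta P_\varrho V\|\leq cN/\varrho$. So the ranges $\varrho\leq h$ and $\varrho\geq s/2$ contribute $O(Nh)$ to both sides. For $h\leq\varrho\leq s/2$, we have
\[
\sigma_s=\varrho-\varrho^2/s\geq\varrho/2,\qquad\sigma_t-\sigma_s=h\big(1+O(\varrho/s)\big),\qquad\sigma_t-\sigma_s\leq h.
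\]
As $\|\Delta^2P_\sigma V\|\leq cN/\sigma^2$, it follows that
\[
\Big\|\int_{\sigma_s}^{\sigma_t}\Delta P_\sigma V\dd\sigma-h\Delta P_\varrho V\Big\|\leq cNh\Big(\frac1s+\frac h{\varrho^2}\Big).
\]
Integration in $\varrho$ proves \eqref{eq:I}.

\emph{Step 3: conclusion.} Let $x'=\gamma(t)$. We have $\omega(x,y;t,s)=\frac{|x-y|^2}{4h}+O(Nh)$ and
\[
\log\frac{p_s(y-z)}{p_t(x-z)}=\frac d2\log\frac ts+\frac{|x-y|^2}{4h}-\frac{s|x-x'|^2}{4th}.
\]
Moreover, \eqref{eq:grad-g} gives
\[
|\log g(x,t)-\log g(x',t)|\leq cN\sqrt t\,|x-x'|\leq\frac{s|x-x'|^2}{4th}+cNh.
\]
Together with \eqref{eq:logG}, these relations show that
\[
\sup_{x\in\R^d}\Big(\log\frac{q^V(y,s;z,0)}{q^V(x,t;z,0)}-\frac d2\log\frac ts-\omega(x,y;t,s)\Big)=I+O(Nh).
\]
The pair $(y,\xi)$ is arbitrary and $q^V(\cdot,\cdot\,;z,0)$ is a positive solution, so \eqref{eq:I} yields the lower bound for $\K(s,t)$.

For the upper bound, Proposition \ref{prop:rep} writes a positive solution as a superposition of the kernels $q^V(\cdot,\cdot\,;z,\eta)$ for any small $\eta>0$. We apply the estimate just proved with the origin of time moved to $\eta$, and integrate in $z$. The integral in \eqref{eq:I} changes by at most $cN\log\frac s{s-\eta}$, so letting $\eta\to0$ finishes the proof. \qed

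\subsection{Optimality of the hypotheses}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
Let $N=\|W\|$ and $s_0=\frac1{2(1+N)}$. If \eqref{eq:harnack} holds, then $\K(s_0,s_0+h)$ is bounded from above as $h\to0$, with a bound that depends only on $\beta$ and $s_0$.

(1) By this observation, Theorem \ref{thm:euclid} and the bound $\|\Delta P_\sigma W\|\leq cN/\sigma$, condition \eqref{eq:lines} is necessary. Conversely, let the supremum in \eqref{eq:lines} be $D<\infty$. Theorem \ref{thm:euclid} gives $\K(s,t)\leq k(s):=D+cN(1+\log\frac1s)$ for $s\leq s_0$ and $t<2s$. If $s>s_0$, we apply this to the solution $u(\cdot,\cdot+s-s_0)$. In both cases, with $s'=\min\{s,s_0\}$ and $b(s):=\frac d{2s'}+k(s')$, we obtain
\[
\log u(y,s)-\log u(x,t)\leq\omega(x,y;t,s)+(t-s)b(s)\qquad\text{if }t-s<s'.
\]
Summing over finer and finer partitions of a curve gives \eqref{eq:harnack} with $\beta'/\beta=b$.

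If $d=1$, the function $f(y)=\int_h^1P_\sigma W(y+\sigma\xi)\dd\sigma$ has bounded derivative and solves
\[
f''+\xi f'=P_1W(\cdot+\xi)-P_hW(\cdot+h\xi).
\]
The right-hand side is bounded by $2N$. Solving for $f'$ gives $|\xi f'|\leq2N$, and so $f''\leq4N$. This is \eqref{eq:lines}.

(2) Sufficiency follows from Corollary \ref{cor:besov}. For necessity, fix a small $h>0$ and a sign. The map $\sigma\mapsto\Delta P_\sigma W$ is continuous in the supremum norm. By smoothing a piecewise constant curve, we can therefore choose $a$ such that
\[
\int_h^{s_0}\pm(\Delta P_\sigma W)(-a(s_0-\sigma))\dd\sigma\geq\int_h^{s_0}\sup(\pm\Delta P_\sigma W)\dd\sigma-1.
\]
By Theorem \ref{thm:euclid}, the left-hand side is bounded from above independently of $h$ and $a$. Both suprema are nonnegative, because $P_\sigma W$ is bounded. Hence their sum dominates $\|\Delta P_\sigma W\|$, and the claim follows as $h\to0$.

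(3) Let $a_k=\varpi(2^{-k})$, and fix a nonzero $\chi\in C_c^\infty((1,2))$ with $0\leq\chi\leq1$. For numbers $\lambda_n\geq2^n$ to be chosen, put $z_1=0$, $z_{n+1}=z_n+2\lambda_n$ and
\[
W(x)=-\sum_{n\geq1}\sum_{k=1}^na_k\,\chi\Big(\frac{4^k(x_1-z_n)}{\lambda_n}\Big)\cos(2^kx_2).
\]
The terms are supported in disjoint slabs, which form a locally finite family. Thus $W$ is smooth and $|W|\leq1$. Each term is bounded by $a_k$ and has Lipschitz constant at most $c2^ka_k$, so it has modulus $c\varpi$. By disjointness of the supports, $W$ has modulus $2c\varpi$. We take $V=W/(1+2c)$.

Fix $n$ and let $4^{-n}\leq\sigma\leq1$. Only the terms with index $n$ meet the ball of radius $4^{-n}\lambda_n$ about $(z_n+\sigma\lambda_n)e_1$. Hence, as $\lambda_n\to\infty$,
\[
W\big((z_n+\sigma\lambda_n)e_1+\zeta\big)\longrightarrow-\sum_{k=1}^na_k\chi(4^k\sigma)\cos(2^k\zeta_2).
\]
The convergence is locally uniform in $\zeta$, and uniform in $\sigma$ and in the remaining $\lambda_j$. So we can fix $\lambda_n$ such that
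\[
(\Delta P_\sigma W)\big((z_n+\sigma\lambda_n)e_1\big)\geq\sum_{k=1}^na_k4^k\chi(4^k\sigma)e^{-4^k\sigma}-1\qquad\text{for }4^{-n}\leq\sigma\leq1.
\]
Given $0<h<s\leq1$, choose $n$ with $4^{-n}\leq h$, and take $y=z_ne_1$ and $\xi=\lambda_ne_1$. Then
\[
\int_h^s(\Delta P_\sigma W)(y+\sigma\xi)\dd\sigma\geq\Big(\int_1^2\chi(r)e^{-r}\dd r\Big)\sum_{h\leq4^{-k}\leq s/2}a_k\ -1.
\]
Since $\varpi\leq1$, and $\varpi(\sqrt\sigma)\leq2a_k$ for $4^{-k}\leq\sigma\leq4^{1-k}$, the stated bound follows from Theorem \ref{thm:euclid}. If $\varpi$ is not a Dini modulus, then $\K(s,s+h)\to\infty$ as $h\to0$ for each $s<1$, which rules out \eqref{eq:harnack}.
\end{proof}

\begin{example}[Superquadratic potentials]\label{ex:superquadratic}
Let $V\in C(\R^d)$ satisfy $V(x)/|x|^2\to\infty$ as $|x|\to\infty$. Then \eqref{eq:harnack} fails for every $\beta$. To see this, let $\varphi>0$ be the ground state of $-\Delta+V$, with eigenvalue $\lambda$. Suppose that $u=e^{-\lambda t}\varphi$ satisfies \eqref{eq:harnack}. Differentiating at $t=1$ as in Section \ref{sec:diff} gives $\Delta\log\varphi\geq-b$ with $b=\beta'(1)/\beta(1)$. The mean of $\log\varphi$ over $\{|x|=r\}$ is then at least $\log\varphi(0)-br^2/(2d)$. On the other hand, for each $A>0$ the function $e^{-A|x|^2}$ is a supersolution for $-\Delta+V-\lambda$ outside a ball. So $\varphi=O(e^{-A|x|^2})$ for every $A$, which is a contradiction.
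\end{example}

\section{The manifold case}\label{sec:manifold}

\subsection{Auxiliary estimates}

We recall some standard consequences of $\Ric\geq0$. First, $P_\sigma1=1$. By \cite{LiYau}, the heat kernel has Gaussian bounds, in particular $p_\sigma(x,y)\leq c/\vol B(x,\sqrt\sigma)$, and for $f\geq0$,
\begin{equation}\label{eq:heat-harnack}
P_\sigma f(z)\leq\Big(\frac{\sigma'}\sigma\Big)^{d/2}\exp\Big(\frac{\dist(z,o)^2}{4(\sigma'-\sigma)}\Big)P_{\sigma'}f(o)\qquad\text{if }0<\sigma<\sigma'.
\end{equation}
Integrating the Li--Yau estimate $|\nabla p_\sigma|^2/p_\sigma\leq\partial_\sigma p_\sigma+\frac d{2\sigma}p_\sigma$ gives $\int|\nabla p_\sigma|^2/p_\sigma\leq\frac d{2\sigma}$ and $\int|\partial_\sigma p_\sigma|\leq\frac d\sigma$. Hence
\begin{equation}\label{eq:heat-bounds}
\|\nabla P_\sigma f\|\leq\sqrt{\frac d{2\sigma}}\,\|f\|,\qquad\|\Delta P_\sigma f\|\leq\min\bigg\{\frac d\sigma\|f\|,\ \sqrt{\frac d{2\sigma}}\,\Lip f\bigg\}.
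\end{equation}

Next, there are cut-off functions $\chi_R\in C_c^\infty(M)$ with $0\leq\chi_R\leq1$, $\chi_R=1$ on $B(o,R)$, and $\|\nabla\chi_R\|+\|\Delta\chi_R\|\to0$ as $R\to\infty$; see \cite[Theorem 6.33]{CC}. Let $f$ be continuous with $\Delta f\leq k$ in distributions, where $k\geq0$ is a constant. Then
\begin{equation}\label{eq:super}
\begin{aligned}
\Delta P_\sigma f&\leq k&&\text{if $f$ is bounded},\\
P_\sigma f&\leq f+k\sigma&&\text{if $f$ is bounded from below}.
\end{aligned}
\end{equation}
The first line follows by testing with $\chi_Rp_\sigma(x,\cdot)$. The second follows from the first, applied to $\min\{f,j\}$, whose Laplacian is also at most $k$.

The function $m$ of Definition \ref{def:admissible} is continuous and nonincreasing, and
\begin{equation}\label{eq:m-theta}
\sigma m(\sigma)\leq(d+1)\theta(h)\qquad\text{for }\sigma\leq h.
\end{equation}
Indeed, $\bar V=\frac1h\int_0^hP_rV_1\dd r$ satisfies $\|V_1-\bar V\|\leq\theta(h)$ and $\|\Delta\bar V\|\leq\theta(h)/h$, and we apply \eqref{eq:heat-bounds} to $V_1-\bar V$.

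The first lemma is the estimate of \cite{LiYau,Lee,AHS}, for minimal solutions and time-dependent potentials. We include the proof, since we need it under weaker assumptions.

\begin{lemma}\label{lem:LY}
Let $J$ be a compact interval, and let $W\in C(M\times J)$ be bounded from below. Suppose that $\Delta W(\cdot,\tau)\leq2dC^2+\mu(\tau)$ in distributions, where $\mu\geq0$ is continuous and $\int_J\mu\leq\mu_*$. Let $\tau'\in J$ and $f\geq0$, and suppose that $w(\tau)=S^W(\tau,\tau')f$ is positive and locally bounded for $\tau>\tau'$. Then
\begin{equation}\label{eq:LY}
\Delta\log w(\cdot,\tau)\geq-b_C(\tau-\tau')-\mu_*
\end{equation}
in distributions. Moreover, for $\tau'<s<t$ in $J$ and every curve $\gamma$ from $y$ to $x$,
\begin{equation}\label{eq:LY-harnack}
\log\frac{w(y,s)}{w(x,t)}\leq\int_s^t\Big(\frac14|\dot\gamma|^2+W(\gamma(\tau),\tau)+b_C(\tau-\tau')+\mu_*\Big)\dd\tau.
\end{equation}
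The bound \eqref{eq:LY} also holds for $q^W(x,\tau;y,\tau')$, as a function of $x$ and as a function of $y$.
\end{lemma}

\begin{proof}
We may take $\tau'=0$. Assume first that $W$ is smooth, that $W$ and $\nabla W$ are bounded, and that $f=P_\eta f_0+\eta$ with $\eta>0$ and $f_0\geq0$ bounded. Then $w$ and $1/w$ are bounded. The formula $w(\tau)=P_\tau f-\int_0^\tau P_{\tau-r}(Ww)(r)\dd r$ and \eqref{eq:heat-bounds} show first that $\nabla w$ is bounded, and then that $\Delta w$ is bounded. Thus, with $v=\log w$, both $\nabla v$ and $Q=-\Delta v$ are bounded. By Bochner's formula, the operator $L=\partial_\tau-\Delta-2\nabla v\cdot\nabla$ satisfies
\[
LQ=-2|\nabla^2v|^2-2\Ric(\nabla v,\nabla v)+\Delta W\leq-\frac2dQ^2+2dC^2+\mu.
\]
The function $b=b_C+\int_0^\tau\mu$ obeys $b'+\frac2db^2\geq2dC^2+\mu$, and it tends to $\infty$ as $\tau\to0$. Hence $(Q-b)^+$ is a bounded subsolution for $L$ that vanishes for small $\tau$. By Laplacian comparison, $(1+\dist(o,\cdot)^2)^{1/2}+K\tau$ is a supersolution for large $K$. The maximum principle gives $Q\leq b$, which proves \eqref{eq:LY}. Now \eqref{eq:LY-harnack} follows by integrating
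\[
\frac{\mathrm d}{\mathrm d\tau}v(\gamma(\tau),\tau)=\Delta v+|\nabla v|^2-W+\nabla v\cdot\dot\gamma\geq-b-W-\frac14|\dot\gamma|^2.
\]

In general, we replace $W$ by $\min\{W,j\}$, apply $P_\eta$, and mollify in time. By \eqref{eq:super}, these operations preserve the hypothesis, except that $\mu$ is mollified. We remove them in reverse order. At each stage, the potentials converge locally uniformly and have a common lower bound. By the Feynman--Kac formula, the solutions converge pointwise and are locally bounded above and away from zero. So both inequalities pass to the limit. They extend to bounded $f\geq0$ by dominated convergence, and to general $f$ by monotone convergence.

Finally, $q^W(\cdot,\tau;y,0)=S^W(\tau,\eta)q^W(\cdot,\eta;y,0)$, and letting $\eta\to0$ gives the bound in $x$. The bound in $y$ follows by reversing time in $W$.
\end{proof}

The second lemma says that a density obeying a bound like \eqref{eq:LY} averages out fine oscillations.

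\begin{lemma}\label{lem:average}
Let $\rho>0$ be a $C^1$ probability density on $M$ with $\Delta\log\rho\geq-L$ in distributions, where $L\geq0$. Then every bounded continuous function $f$ satisfies
\[
\Big|\int_M\rho\,(f-P_\sigma f)\Big|\leq\Big(2L+\frac2\sigma\Big)\int_0^\sigma r\|\Delta P_rf\|\dd r.
\]
\end{lemma}

\begin{proof}
The hypothesis implies $\Delta\rho\geq-L\rho$ in distributions. Let $F$ be smooth, with $F$, $\nabla F$ and $\Delta F$ bounded. Testing with $\chi_R(\|F\|\pm F)\geq0$ and letting $R\to\infty$, we find $|\int\rho\,\Delta F|\leq2L\|F\|$. We apply this to $F=\int_\eta^\sigma(P_\sigma f-P_rf)\dd r$, for which
\[
\|F\|\leq\int_0^\sigma r\|\Delta P_rf\|\dd r,\qquad\Delta F=(\sigma-\eta)\Delta P_\sigma f+P_\eta f-P_\sigma f.
\]
Let $\eta\to0$. It remains to note that $\sigma\|\Delta P_\sigma f\|\leq\frac2\sigma\int_0^\sigma r\|\Delta P_rf\|\dd r$, because $\|\Delta P_rf\|$ is nonincreasing in $r$.
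\end{proof}

\subsection{Representation of positive solutions}

To reach all positive solutions, we need a uniqueness theorem of Widder's type. Such theorems are known under pointwise growth conditions on the coefficients (see Ishige and Murata \cite{IM}). An admissible potential need not satisfy a pointwise upper bound, since superharmonic functions can have high peaks, so we give a proof. The iteration in the next lemma is in the spirit of the uniqueness classes of He and Lee \cite{HeLee}, where the bound on the solution may blow up as $t\to0$.

\begin{lemma}\label{lem:far}
Let $M$ be noncompact, let $V_0\geq0$ be as in Definition \ref{def:admissible}, and write $q=q^{V_0}$. Fix $o\in M$ and $a_*>0$. There is $\delta\in(0,\frac14]$ such that, for every $a\in[0,a_*]$,
\[
\varepsilon_R:=\sup\Big\{\frac{q(o,t;y,r)}{q(o,a+1;y,r)}\ \Big|\ a\leq r<t\leq a+\delta,\ y\notin B(o,2R)\Big\}\longrightarrow0
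\]
as $R\to\infty$.
\end{lemma}

\begin{proof}
We write $K$ for constants that depend only on $M,o,V_0,C$ and $a_*$. Let $R\geq1$ and fix $r,t,y$ as above. For $0<\tau\leq t-r$, set
\[
g(z,\tau)=\frac{q(z,r+\tau;y,r)}{q(o,a+1;y,r)},\qquad\phi(z)=-\log q(o,a+1;z,r+\tau).
\]
The time difference in the definition of $\phi$ lies in $[\frac34,1]$. Comparison with the heat kernel gives $\phi\geq-K$, comparison with the Dirichlet heat kernel of $B(o,1)$ gives $\phi(o)\leq K$, and Lemma \ref{lem:LY} gives $\Delta\phi\leq K$. By \eqref{eq:super}, $P_{2R^2}\phi^+(o)\leq KR^2$. Moreover, $\int e^{-\phi}g(\cdot,\tau)=1$ by the Chapman--Kolmogorov identity. Since $\log^+g\leq\phi^++e^{-\phi}g$ and $p_{2R^2}(o,\cdot)\leq K$, we obtain
\[
P_{2R^2}(\log^+g)(o,\tau)\leq KR^2.
\]
The function $\log^+g(\cdot,\tau)$ is bounded, and its Laplacian is at least $-K/\tau$ by Lemma \ref{lem:LY}. For $z\in B(o,R)$ and $\sigma\leq R^2$, \eqref{eq:super} and \eqref{eq:heat-harnack} therefore give
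\[
\log^+g(z,\tau)\leq P_\sigma(\log^+g)(z,\tau)+\frac{K\sigma}\tau\leq KR^2\Big(\frac{R^2}\sigma\Big)^{d/2}+\frac{K\sigma}\tau.
\]
Choosing $\sigma=R^2\tau^{2/(d+2)}$ and writing $\alpha=\frac d{d+2}<1$, we get
\begin{equation}\label{eq:apriori}
g(\cdot,\tau)\leq\exp(KR^2\tau^{-\alpha})\qquad\text{on }B(o,R).
\end{equation}

Now $g$ is a subsolution of the heat equation. Suppose that a subsolution on $\overline B(z,\varrho)\times[0,h]$ is at most $A\geq0$ initially and at most $A'\geq0$ throughout. Then its value at $(z,h)$ is at most $A+2^{d/2}A'e^{-\varrho^2/(8h)}$. This follows by comparison with the supersolution
\[
A+2^{d/2}A'e^{-\varrho^2/(8h)}\Big(\frac h{2h-\tau}\Big)^{d/2}\exp\Big(\frac{\dist(z,\cdot)^2}{4(2h-\tau)}\Big).
\]
Let $\tau_j=2^{-j}(t-r)$ and $\varrho_j=\kappa R\,2^{-j(1-\alpha)/2}$, where $\kappa=\kappa(d)$ is such that $\sum_{j\geq0}\varrho_j=R$. Let $A_j$ be the maximum of $g(\cdot,\tau_j)$ on the closed ball of radius $\sum_{i<j}\varrho_i$ about $o$. The preceding estimate and \eqref{eq:apriori} give
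\[
A_j\leq A_{j+1}+2^{d/2}\exp\Big(R^22^{\alpha j}\Big(\frac{2K}{\tau_0^\alpha}-\frac{\kappa^2}{4\tau_0}\Big)\Big).
\]
Since $\alpha<1$, we can fix $\delta$ so that the inner bracket is at most $-1$ whenever $\tau_0\leq\delta$. Also $A_j\to0$, because $y\notin B(o,2R)$. Hence
\[
g(o,t-r)=A_0\leq2^{d/2}\sum_{j\geq0}\exp(-R^22^{\alpha j}),
\]
and the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:rep}
If $V$ is admissible, then every positive solution of \eqref{eq:main} satisfies $u(t)=S^V(t,a)u(a)$ for $0<a<t$.
\end{proposition}

\begin{proof}
For compact $M$ this is the maximum principle, so let $M$ be noncompact. After adding a constant to $V_0$, we may assume that $V_0\geq0$ and $V\geq0$. Let $a\leq a_*$, and let $\delta$ be as in Lemma \ref{lem:far}. The function $w=u-S^V(\cdot,a)u(a)$ is a nonnegative solution, continuous on $M\times[a,\infty)$, that vanishes at time $a$. By the Chapman--Kolmogorov identity, it is enough to show that $w=0$ for $t<a+\delta$.

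Let $G=S^V(\cdot,a)1\in(0,1]$. Choose a concave $\psi\in C^2([0,\infty))$ that equals the identity on $[0,1]$ and is constant on $[2,\infty)$. For $\lambda>0$, put $Z=w/(\lambda G)$ and $w_\lambda=\lambda G\psi(Z)$. Then
\[
(\partial_t-\Delta+V)w_\lambda=-\lambda G\psi''(Z)|\nabla Z|^2=:f_\lambda\geq0.
\]
Since $w_\lambda$ is bounded and vanishes at time $a$, and $M$ is stochastically complete,
\[
w_\lambda(t)=\int_a^tS^V(t,r)f_\lambda(r)\dd r.
\]
Given $R$, take $\lambda$ so large that $Z<1$ on $B(o,2R)\times[a,a+1]$. On this set, $w_\lambda=w$ and $f_\lambda=0$. For $a<t\leq a+\delta$, Lemma \ref{lem:far} and \eqref{eq:FK} now give
\[
w(o,t)\leq e^{2\|V_1\|}\varepsilon_R\int_a^t\big(S^V(a+1,r)f_\lambda(r)\big)(o)\dd r\leq e^{2\|V_1\|}\varepsilon_R\,w(o,a+1).
\]
Letting $R\to\infty$, we find $w(o,t)=0$. As $w(t)\geq S^V(t,r)w(r)$ and the kernel is positive, $w(\cdot,r)=0$ for all $r<t$.
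\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:besov}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Moving the origin of time forward by $\eta>0$ does not increase $m$ or $\theta$, and we can let $\eta\to0$ at the end. So we may assume that the representation in Proposition \ref{prop:rep} also holds for $a=0$. Fix $0<s<t$ and a curve $\gamma$ with $\gamma(s)=y$ and $\gamma(t)=x$. Put
\[
h=t-s,\qquad\Lambda=\Lambda(h,t),\qquad T=\min\{s,1/\Lambda\},\qquad\ell_k=2^{-k}T,\qquad\tau_k=s-\ell_k.
\]
Let $n\geq0$ be the least integer with $\ell_n\leq h$.

\emph{Step 1: the smoothed potential.} For $\tau_0\leq\tau\leq t$, define
\[
\sigma(\tau)=\max\{h,s-\tau\},\qquad W(\cdot,\tau)=V_0(\cdot,\tau)+P_{\sigma(\tau)}V_1(\cdot,\tau),\qquad U=V-W.
\]
Since $h\leq\sigma(\tau)\leq t$, we have $|U|\leq\Lambda$. Also $\Delta W\leq2dC^2+m(\sigma(\tau))$, and by \eqref{eq:m-theta},
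\[
\int_{\tau_0}^tm(\sigma(\tau))\dd\tau\leq2hm(h)+\int_h^tm\leq\mu_*:=(2d+2)\Lambda.
\]
Thus Lemma \ref{lem:LY} applies to $W$. We write $S=S^W$ and $q=q^W$, and set
\[
u_k(\tau)=S(\tau,\tau_k)u(\tau_k)\qquad\text{for }\tau_k\leq\tau\leq t.
\]
By Proposition \ref{prop:rep} and \eqref{eq:FK},
\begin{equation}\label{eq:crude}
|\log(u/u_k)|(\cdot,\tau)\leq(\tau-\tau_k)\Lambda.
\end{equation}
The right-hand side is at most $\ell_k\Lambda\leq1$ when $\tau\leq s$.

\emph{Step 2: one replacement.} For $0\leq k<n$, let $\delta_k$ be the supremum of $|\log(u_{k+1}/u_k)|$ over $M\times[\tau_{k+2},t]$. We claim that
\begin{align}
\delta_k&\leq\ell_k\Lambda&&\text{for all }k,\label{eq:delta1}\\
\delta_k&\leq c\Big(\ell_k^2\Lambda^2+\int_0^{\ell_k}rm(r)\dd r\Big)&&\text{if $k\geq1$ and $C\ell_k\leq1$}.\label{eq:delta2}
\end{align}
Bounds on the ratio $u_{k+1}/u_k$ are preserved by $S$. So \eqref{eq:delta1} follows from \eqref{eq:crude} at time $\tau_{k+1}$, and it suffices to prove \eqref{eq:delta2} at time $\tau_{k+2}$. For $z\in M$, Duhamel's formula gives
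\begin{equation}\label{eq:replace}
\frac{u_{k+1}-u_k}{u_{k-1}}(z,\tau_{k+2})=-\int_{\tau_k}^{\tau_{k+1}}\!\!\int_M\rho_\tau\,U\,\frac u{u_{k-1}}\dd\!\vol\dd\tau,
\end{equation}
where
\[
\rho_\tau:=\frac{q(z,\tau_{k+2};\cdot,\tau)\,u_{k-1}(\cdot,\tau)}{u_{k-1}(z,\tau_{k+2})}
\]
is a probability density. In the range of integration, $\tau-\tau_{k-1}\geq\ell_k$ and $\tau_{k+2}-\tau\geq\ell_k/4$. Applying Lemma \ref{lem:LY} to both factors of $\rho_\tau$, we get
\[
-\Delta\log\rho_\tau\leq b_C(\ell_k)+b_C(\ell_k/4)+2\mu_*\leq c/\ell_k.
\]
Here we used $b_C(r)\leq\frac d{2r}+dC$, together with $C\ell_k\leq1$ and $\Lambda\ell_k\leq1$. Since $h<\ell_k$, we have $\ell_k/2\leq\sigma(\tau)\leq\ell_k$, and Lemma \ref{lem:average} yields
\[
\Big|\int_M\rho_\tau\,U(\cdot,\tau)\Big|\leq\frac c{\ell_k}\int_0^{\ell_k}rm(r)\dd r.
\]
Moreover, $|u/u_{k-1}-1|\leq c\ell_k\Lambda$ by \eqref{eq:crude}. Hence the absolute value of \eqref{eq:replace} is bounded by the right-hand side of \eqref{eq:delta2}. At time $\tau_{k+2}$, the functions $u_{k-1}$, $u_k$ and $u_{k+1}$ lie within a factor $e^2$ of each other. So \eqref{eq:delta2} follows.

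\emph{Step 3: splitting off the late pieces.} Put
\begin{align*}
\Gamma&=\int_s^t\Big(\frac14|\dot\gamma|^2+W(\gamma(\tau),\tau)+b_C(\tau-\tau_0)+\mu_*\Big)\dd\tau,\\
e_k&=\int_s^t\big(b_C(\tau-\tau_{k+2})-b_C(\tau-\tau_0)\big)\dd\tau\geq0.
\end{align*}
We show by induction that, for $0\leq k\leq n$,
\begin{equation}\label{eq:induction}
u_k(x,t)\geq e^{-\Gamma-a_k}u_k(y,s),\qquad a_k:=2\sum_{j<k}\delta_je_j.
\end{equation}
For $k=0$, this is \eqref{eq:LY-harnack}. Assume it for some $k<n$. The function
\[
w_k:=u_{k+1}-e^{-\delta_k}u_k
\]
is nonnegative for $\tau\geq\tau_{k+2}$, and $w_k(\tau)=S(\tau,\tau_{k+2})w_k(\tau_{k+2})$. It is either zero or positive for $\tau>\tau_{k+2}$, so \eqref{eq:LY-harnack} gives $w_k(x,t)\geq e^{-\Gamma-e_k}w_k(y,s)$. Its weight $\lambda:=w_k(y,s)/u_{k+1}(y,s)$ satisfies $0\leq\lambda\leq1-e^{-2\delta_k}\leq2\delta_k$. By convexity of the exponential,
\[
\frac{u_{k+1}(x,t)}{u_{k+1}(y,s)}\geq e^{-\Gamma}\big((1-\lambda)e^{-a_k}+\lambda e^{-e_k}\big)\geq e^{-\Gamma-(1-\lambda)a_k-\lambda e_k}\geq e^{-\Gamma-a_{k+1}}.
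\]
This proves \eqref{eq:induction}.

\emph{Step 4: summation.} The function $b_C$ is decreasing, and
\[
0\leq b_C(r)-dC\leq\frac d{2r}e^{-2Cr}.
\]
Therefore $e_k\leq2dh\,\ell_k^{-1}e^{-C\ell_k/2}$. By \eqref{eq:delta1}, the index $k=0$ and the indices with $C\ell_k>1$ contribute to $a_n$ at most
\[
ch\Lambda\Big(1+\sum_{C\ell_k>1}e^{-C\ell_k/2}\Big)\leq ch\Lambda.
\]
By \eqref{eq:delta2} and \eqref{eq:m-theta}, the remaining indices contribute at most
\[
ch\sum_{k<n}\Big(\ell_k\Lambda^2+\frac1{\ell_k}\int_0^{\ell_k}rm(r)\dd r\Big)\leq ch\Big(T\Lambda^2+\int_0^T\frac{r\,m(r)}{\max\{r,h\}}\dd r\Big)\leq ch\Lambda.
\]
Thus $a_n\leq ch\Lambda$.

Next, either $\tau_0=0$, or else $T=1/\Lambda$ and
\[
b_C(\tau-\tau_0)\leq dC+\frac d{2T}\leq b_C(\tau)+\frac d2\Lambda\qquad\text{for }\tau\geq s.
\]
Since $|W-V|\leq\Lambda$, in both cases
\[
\Gamma\leq E[\gamma]+\log\frac{\beta_C(t)}{\beta_C(s)}+ch\Lambda.
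\]
Finally, \eqref{eq:crude} gives $|\log(u/u_n)|\leq2h\Lambda$ on $M\times[s,t]$. We insert these bounds into \eqref{eq:induction} with $k=n$. Taking the infimum over $\gamma$ gives \eqref{eq:main-ineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:besov}]
Since $V_1-P_\sigma V_1=-\int_0^\sigma\Delta P_rV_1\dd r$, we have $\theta(h)\leq\B(h)$, and so $\Lambda(h,t)\leq\B(t)$. Given a curve, we apply Theorem \ref{thm:main} between consecutive points of a partition of $[s,t]$ and multiply the results. As the mesh tends to zero, the error terms converge to $c_d\int_s^t\B$. This proves \eqref{eq:harnack}.

Let $f$ have modulus $\varpi$. As $\varpi(\varrho)\leq\varpi(r)(1+\varrho/r)$, the function
\[
f_r(x)=\inf_y\Big(f(y)+\frac{\varpi(r)}r\dist(x,y)\Big)
\]
satisfies $\|f-f_r\|\leq\varpi(r)$ and $\Lip f_r\leq\varpi(r)/r$. Taking $r=\sqrt\sigma$ and using \eqref{eq:heat-bounds}, we obtain
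\begin{equation}\label{eq:modulus}
\|\Delta P_\sigma f\|\leq2d\,\varpi(\sqrt\sigma)/\sigma,
\end{equation}
even if $f$ is unbounded. The bound on $\B$ follows by integration.
\end{proof}

\begin{example}[H\"older potentials]
Let $V$ be continuous and bounded from below, and suppose that $|V(x,t)-V(y,t)|\leq H\dist(x,y)^\alpha$ with $H>0$ and $0<\alpha\leq1$. Then \eqref{eq:harnack} holds with
\[
\beta(t)=t^{d/2}\exp\big(c_{d,\alpha}H^{2/(2+\alpha)}t\big).
\]
Indeed, put $\ell=H^{-2/(2+\alpha)}$, $V_0=P_\ell V$ and $V_1=V-P_\ell V$. By \eqref{eq:modulus}, $V_1$ is bounded, we may take $C=1/\ell$, and $\B(\ell)\leq8d/(\alpha\ell)$. So Corollary \ref{cor:besov} gives the claim for times up to $\ell$. Later times are covered by translating $u$ and $V$ in time.
\end{example}

\begin{remark}\label{rem:AHS}
We check that the case $V_1=0$ of Theorem \ref{thm:main} contains \cite[Theorem 1.1]{AHS}. There, $V\in C^2(M)$ is bounded from below, $A$ and $\beta$ are nonnegative, strictly increasing and differentiable on $[0,\infty)$, and $\beta(0)=0$. With $b=\beta'/\beta$, it is assumed that
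\[
\int_s^t\Big(\frac d2A'^2+A^2\Delta V(\gamma)\Big)\dd\tau\leq A(t)^2b(t)-A(s)^2b(s)
\]
along all minimisers $\gamma$ of $E$.

A minimiser from $x$ to $x$ over a short time interval stays close to $x$. Summing over fine partitions, we may therefore replace $\Delta V(\gamma)$ by $\Delta V(x)$ for any $x$, and hence by $\sup\Delta V$. This supremum is thus finite. It is nonnegative by the Omori--Yau principle, so we can call it $2dC^2$.

It follows that $A^2b$ is nondecreasing. As $\beta(0)=0$, the function $b$ is unbounded near $0$, and so $A(0)=0$. Since $(A^2b_C)'\leq\frac d2A'^2+2dC^2A^2$, the function $A^2(b-b_C)$ is nondecreasing too. Its limit at $0$ is nonnegative, because $A(\tau)=O(\tau)$. Thus $b\geq b_C$, which implies $\beta(s)/\beta(t)\leq\beta_C(s)/\beta_C(t)$ for $s<t$.
\end{remark}

\section{Heat equation with gradient drift and potential}\label{sec:drift}

The substitution used in \cite[Section 4]{AHS} carries our results over to
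\begin{equation}\label{eq:drift}
\partial_tu=\Delta u-2\nabla f\cdot\nabla u-Vu\qquad\text{in }M\times(0,\infty).
\end{equation}
The assumption $f\in C^4(M)$ made there can now be relaxed.

\begin{corollary}\label{cor:drift}
Let $f\in C^2(M)$, and suppose that $\tilde V:=|\nabla f|^2-\Delta f+V$ is admissible. Form $\tilde\omega$, $C$ and $\Lambda$ from $\tilde V$. Then every positive solution of \eqref{eq:drift} satisfies
\[
u(x,t)\geq u(y,s)\,\frac{\beta_C(s)}{\beta_C(t)}\exp\big(f(x)-f(y)-\tilde\omega(x,y;t,s)-c_d(t-s)\Lambda(t-s,t)\big).
\]
If the bounded part of $\tilde V$ satisfies \eqref{eq:besov}, the last term may be omitted, provided that $\beta_C$ is replaced by the function $\beta$ of Corollary \ref{cor:besov}.
\end{corollary}

\begin{proof}
The function $e^{-f}u$ solves \eqref{eq:main} with potential $\tilde V$.
\end{proof}

\begin{example}[A perturbed Ornstein--Uhlenbeck operator]
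On $\R^d$, let $V=0$ and $f=\frac14|x|^2+\varphi$, where $\varphi\in C^{2,\alpha}$ has compact support. Then
\[
\tilde V=\Big(\frac14|x|^2-\frac d2\Big)+\big(x\cdot\nabla\varphi+|\nabla\varphi|^2-\Delta\varphi\big).
\]
The second bracket is bounded and H\"older continuous. So Corollary \ref{cor:drift} applies to $\Delta-(x+2\nabla\varphi)\cdot\nabla$, with $\beta(t)=\sinh^{d/2}(t)\exp(c_d\int_0^t\B)$ and $\B(t)=O(t^{\alpha/2})$.
\end{example}

\section{Differential Harnack inequalities}\label{sec:diff}

We finish with the infinitesimal form of Corollary \ref{cor:besov}, following \cite[Section 5]{AHS}.

\begin{corollary}
Under the assumptions of Corollary \ref{cor:besov}, every positive solution of \eqref{eq:main} satisfies, for each $t>0$,
\[
\Delta\log u(\cdot,t)\geq-dC\coth(2Ct)-c_d\int_0^t\|\Delta P_\sigma V_1\|\dd\sigma
\]
in the sense of distributions.
\end{corollary}

\begin{proof}
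The function $v=\log u$ lies in $W^{1,p}_{\mathrm{loc}}(M\times(0,\infty))$ for all $p<\infty$, and so it is differentiable almost everywhere. At a point $(y,s)$ of differentiability, let $\xi=-2\nabla v(y,s)$, $x=\exp_y(h\xi)$ and $t=s+h$. Then
\[
\omega(x,y;t,s)\leq h\Big(\frac14|\xi|^2+V(y,s)\Big)+o(h).
\]
Taking logarithms in \eqref{eq:harnack}, dividing by $h$ and letting $h\to0$ gives
\[
\partial_tv-|\nabla v|^2+V\geq-\beta'/\beta\qquad\text{at }(y,s).
\]
By \eqref{eq:main}, the left-hand side equals $\Delta v$ almost everywhere. Since $v$ and $\beta'/\beta$ are continuous, the inequality holds in distributions at every time.
\end{proof}

Conversely, for smooth potentials, a bound $\Delta\log u\geq-b(t)$ with $b$ continuous integrates to \eqref{eq:harnack}. By Corollary \ref{cor:optimal}(3), for each $d\geq2$ there is therefore a smooth, bounded, uniformly continuous potential on $\R^d$ for which no Li--Yau estimate of this form holds.

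\end{document}
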